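# THE LIGHT CONE OF RANDOM QUANTUM CIRCUITS WITH POWER-LAW INTERACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spread of a local operator in Brownian and Haar random circuits on $\mathbb Z^d$ in which sites at distance $r$ interact at a rate of order $r^{-s}$, with $s>d$. For every local dimension $q\ge2$ we prove that, up to constant factors and constant changes of time scale, the averaged squared commutator is the distribution function of long-range first-passage percolation, and that it saturates behind the front. In particular, the time needed to reach $x$ is of order $(\log|x|)^{\Delta}$, with $\Delta=\log2/\log(2d/s)$, if $d<s<2d$. It is $|x|^{s-2d+o(1)}$ if $2d<s\le 2d+1$, and it is asymptotic to a norm of $x$ if $s>2d+1$. These are the three phases predicted by Zhou, Xu, Chen, Guo and Swingle, which had been established only for $q=\infty$.

## 1. Introduction.

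### 1.1. *Motivation.*

The out-of-time-ordered commutator measures how quickly a local operator spreads under quantum dynamics. Random circuits are the standard models for it, because averaging over the circuit turns the support of the operator into a classical Markov process [7, 10, 16].

For interactions that decay as a power of the distance, Zhou, Xu, Chen, Guo and Swingle [18], following Chen and Zhou [4], proposed a phase diagram with stretched exponential, polynomial and linear growth. Their derivation sends the local dimension $q$ to infinity. In that limit a site never leaves the support, and the process becomes long-range first-passage percolation, whose growth is known from Chatterjee and Dey [3] and Hallatschek and Fisher [5].

At finite $q$, and in particular for qubits, sites leave the support at a rate comparable to the rate at which they join it. That this affects only nonuniversal constants is asserted in [17, Section II], without proof. Here we prove it in every dimension and for every summable power law.

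Section 1.2 states the results and Section 1.3 relates them to earlier work. Section 2 explains the strategy. Section 3 proves the main technical estimate, and Section 4 deduces the theorems from it. The Appendix contains two estimates on first-passage percolation.

### 1.2. *The model and main results.*

Let $|\cdot|$ be the Euclidean norm and $B(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$. Fix $s>d$ and a function $J$ on $\mathbb Z^d$ with

$$J(0)=0,\qquad J(-x)=J(x),\qquad c|x|^{-s}\le J(x)\le C|x|^{-s}\quad(x\ne0).\tag{1.1}$$

We write $\bar J=\sum_xJ(x)$ and $a=s-d$. Constants $c,C\in(0,\infty)$ depend only on $d,J,q$ and may change from line to line.

Each site of a finite box $\Lambda$ carries a copy of $\mathbb C^q$. Let $\operatorname{tr}$ be the normalized trace and $\|O\|^2=\operatorname{tr}O^*O$. Put $Q=q^2-1\ge3$, and let $\sigma^1,\dots,\sigma^Q$ be an orthonormal basis of the traceless Hermitian $q\times q$ matrices. We consider two random unitary evolutions $U_t$ with $U_0=1$.

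*The Brownian circuit* solves the Stratonovich equation $dU_t=-\mathrm i\,d\mathsf H_t\circ U_t$, where

$$\mathsf H_t=\sum_{\{u,v\}\subset\Lambda}\Big(\frac{J(u-v)}{2q^2}\Big)^{1/2}\sum_{j,k=1}^Q\sigma^j_u\sigma^k_v\,W^{jk}_{uv}(t)$$

and the $W^{jk}_{uv}$ are independent standard Brownian motions. The couplings decay with exponent $\alpha=s/2$, which is the parameter used in [18].

*The Haar circuit* applies an independent Haar distributed gate to each pair $\{u,v\}$ at the times of a Poisson process of rate $(Q+2)J(u-v)$.

Let $O$ and $O'$ be traceless Hermitian operators of unit norm at the sites $0$ and $x\neq0$. The averaged squared commutator is

$$\mathcal C(x,t)=\lim_{\Lambda\uparrow\mathbb Z^d}\tfrac12\,\mathbb E\big\|[U_t^*OU_t,\,O']\big\|^2 .\tag{1.2}$$

The limit exists and does not depend on $O$ and $O'$ (Lemma 2.1). Its value for a completely scrambled system is $1$.

Next, give each pair $\{u,v\}\subset\mathbb Z^d$ an independent exponential weight of rate $J(u-v)$. Let $T(x)$ be the least total weight of a path from $0$ to $x$.

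**THEOREM 1.1.** *Let $d\ge1$, $s>d$ and $q\ge2$. For either circuit there are constants $c,C$ and a function $\delta(t)$, tending to zero as $t\to\infty$, such that for all $x\ne0$ and $t>0$,*

$$c\,\mathbb P\big(T(x)\le ct\big)\le\mathcal C(x,t)\le2\,\mathbb P\big(T(x)\le Ct\big)\tag{1.3}$$

*and*

$$|\mathcal C(x,t)-1|\le\mathbb P\big(T(x)>ct\big)+\delta(t).\tag{1.4}$$

Say that *the front lies between $t_-(x)$ and $t_+(x)$* if

$$\sup_{t\le t_-(x)}\mathcal C(x,t)\to0\quad\text{and}\quad\sup_{t\ge t_+(x)}|\mathcal C(x,t)-1|\to0\qquad\text{as }|x|\to\infty.$$

**THEOREM 1.2.** *For either circuit, every $q\ge2$ and every $\varepsilon\in(0,1)$, the front lies between*

1. *$c(\log|x|)^\Delta$ and $C(\log|x|)^\Delta$, where $\Delta=\log2/\log(2d/s)$, if $d<s<2d$;*
2. *$\exp(c\sqrt{\log|x|})$ and $\exp(C\sqrt{\log|x|})$, if $s=2d$;*
3. *$|x|^{s-2d-\varepsilon}$ and $|x|^{s-2d+\varepsilon}$, if $2d<s\le2d+1$;*
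4. *$(1-\varepsilon)\mu(x)$ and $(1+\varepsilon)\mu(x)$, if $s>2d+1$, where $\mu$ is a norm on $\mathbb R^d$ that does not depend on $\varepsilon$.*

Part 4 says that there is a butterfly velocity in every direction. Since (1.3) holds for all $x$ and $t$, it also controls the region far ahead of the front. For example, it gives $\mathcal C(x,t)\asymp|x|^{-s}$ at fixed $t$.

### 1.3. *Discussion.*

The upper bound in (1.3) is a simple coupling and is implicit in [18]. What is new is that the operator does spread this fast and then equilibrates. To our knowledge, no such result was available at finite $q$ for any kernel of the form (1.1).

The closest rigorous work is by Harrow, Kong, Liu, Mehraban and Shor [6]. They treat Haar circuits on graphs of degree at most $q^2$, and prove that the commutator reaches a fixed fraction of its equilibrium value in a time proportional to the graph distance. Their proof follows the particle nearest to the target, a device that we also use. They also discuss graphs of large degree, such as the star, on which spreading is slower than the distance suggests. A comparison like (1.3) therefore cannot be taken for granted.

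A different problem is to find the fastest possible spreading over all power-law Hamiltonians; see Shou, Le, Upadhyaya, Mooney and Gorshkov [12]. There the lower bounds come from specially designed protocols, whereas our dynamics is prescribed.

For the Brownian circuit, the support process is a long-range version of the biased annihilating branching process of Neuhauser and Sudbury [11]. That process is not attractive. Results on its nearest-neighbor version are surveyed in [8]; see also [9]. We use its self-duality [11, 13]. We also use the binary decomposition of long-range paths due to Biskup [1].

In parts 2 and 3 of Theorem 1.2 the precision is that of the first-passage results in [3]. Any improvement of those transfers to the circuits through Theorem 1.1. In particular, we do not decide whether the cone is exactly linear at $s=2d+1$. We do not address the width of the front, or the proposal in [18] that deterministic chaotic Hamiltonians behave in the same way.

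## 2. Main ideas of the proof.

### 2.1. *The support process.*

Let $h=0$ for the Brownian circuit and $h=1$ for the Haar circuit. The *support process* $\xi_t$ is the Markov chain on finite nonempty subsets of $\mathbb Z^d$ with the following transitions, for $u\in\xi$ and $v\ne u$:

$$\begin{array}{lll}\xi\to\xi\cup\{v\}&\text{at rate }QJ(v-u)&\text{if }v\notin\xi,\\ \xi\to(\xi\setminus\{u\})\cup\{v\}&\text{at rate }hJ(v-u)&\text{if }v\notin\xi,\\ \xi\to\xi\setminus\{u\}&\text{at rate }J(v-u)&\text{if }v\in\xi.\end{array}\tag{2.1}$$

Its size is dominated by a Yule process, so it does not explode. We call the sites of $\xi_t$ *occupied*, write $\mathbb P_A$ for the law started from $A$, and set

$$\tau_y=\inf\{t\ge0:y\in\xi_t\},\qquad\rho=Q/(Q+1).$$

The following reduction is known [6, 10, 18]. We include a proof in Section 4.1.

**LEMMA 2.1.** *$\mathcal C(x,t)=\rho^{-1}\mathbb P_{\{0\}}(x\in\xi_t)$.*

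### 2.2. *Keeping up with first-passage percolation.*

We set aside part of the birth rate and run the corresponding clocks only while the parent site is occupied. These clocks define a first-passage model, which we reveal at time zero. The support process follows the optimal path of that model, with a delay each time the leading site is vacated. The comparison therefore reduces to showing that a vacated site is reoccupied quickly. This must hold whatever the surrounding configuration, and in the presence of the births that have been revealed.

When $u$ is vacated, some site $v$ is occupied, and the law of $v-u$ is dominated by $J$. If $s>d+1$, this displacement has finite mean and the particle nearest to $u$ drifts back. If $s\le d+1$, the mean is infinite and that argument fails. We then proceed in three steps.

1. The mean number of particles near a given one grows without bound. Their births outweigh the long displacements, so return times have some polynomial tail.
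2. A binary recursion, in which two large balls are joined by a single birth, shows that distance $L$ is crossed in time $L^{o(1)}$ with high probability.
3. Restarting after each failure turns this into a moment bound.

### 2.3. *Saturation.*

By self-duality, $1-\mathcal C(x,t)$ is the mean of $(-1/Q)^N$, where $N$ counts the sites common to two independent support processes that meet halfway in time. The return estimate forces $N$ to be large once the front has passed. Duality also replaces monotonicity in the proof that a butterfly velocity exists.

## 3. Return times.

### 3.1. *Admissible processes.*

Consider a filtered probability space that carries, for every ordered pair $(u,v)$ of distinct sites, a *birth clock* of rate $2J(v-u)$ and a *death clock* of rate $J(v-u)$. These are independent Poisson processes with respect to the filtration $(\mathcal F_t)$. Almost surely no two of them ring at the same time.

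**DEFINITION 3.1.** Let $\xi_t$ be an adapted right-continuous process of finite nonempty sets, with finitely many jumps in bounded intervals. It is *admissible* if

- (a) whenever the birth clock $(u,v)$ rings at time $t$ and $u\in\xi_{t-}$, we have $v\in\xi_t$;
- (b) whenever $u\in\xi_{t-}\setminus\xi_t$, a death clock $(u,v)$ rings at time $t$ and $v\in\xi_t$.

Additional particles may thus appear at any time. The class is preserved by translations, by restarting at a stopping time, and by conditioning on events in $\mathcal F_0$. A bound that is uniform over the class can therefore be applied conditionally at any stopping time. All bounds in this section are uniform in this sense.

Set $\theta=1$ if $a>1$, and $\theta=a/2$ if $a\le1$.

**THEOREM 3.2.** *There is $p\in(1,2]$ with $p\theta<a$ such that every admissible process with $x\in\xi_0$ satisfies*

$$\mathbb E\,\tau_y^{\,p}\le C|x-y|^{p\theta},\qquad y\in\mathbb Z^d.\tag{3.1}$$

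The condition $p\theta<a$ ensures that $\sum_zJ(z)|z|^{p\theta}<\infty$. Let

$$\psi(R)=\sum_zJ(z)\min\{1,|z|/R\},$$

which tends to zero as $R\to\infty$.

**COROLLARY 3.3.** *If $\xi$ is admissible, $x\in\xi_0$, $t>K\ge1$ and $R\ge1$, then*

$$\mathbb P\big(\xi_t\cap B(y,R)=\varnothing\big)\le C|x-y|^{p\theta}(t-K)^{-p}+CK^{1-p}+K\psi(R).$$

Both will follow from the next lemma. Let $\phi(L,t)$ be the supremum of $\mathbb P(\tau_0>t)$ over admissible processes for which $\xi_0$ meets $B(0,L)$.

**LEMMA 3.4.** *There is $C_0\ge1$ such that $\phi(L,C_0L^\theta)\to0$ as $L\to\infty$.*

### 3.2. *Preparations.*

A *lineage* $X_t$ starts at an occupied site. It stays there until the site is vacated, then moves to the site $v$ given by (b), and so on. Thus $X_t\in\xi_t$ at all times. The rings of the death clocks $(X_{t-},X_{t-}+z)$ form independent Poisson processes of rates $J(z)$, and $X$ moves only at these rings. Hence

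$$\mathbb P\Big(\sup_{r\le t}|X_r-X_0|>R\Big)\le t\psi(R).\tag{3.2}$$

Similarly, let $0<\beta\le1\le p'$ and $p'\beta<a$. Then $|X_r-X_0|^\beta$ is bounded by a compound Poisson process with jumps in $L^{p'}$, so

$$\Big\|\sup_{r\le t}|X_r-X_0|^\beta\Big\|_{L^{p'}}\le C_{\beta,p'}\,t,\qquad t\ge1.\tag{3.3}$$

Let $Z_t$ be the occupied site nearest to the origin, with ties broken lexicographically. If $f(x)\ge0$ is a nondecreasing function of $|x|$, then (a) and (b) give

$$f(Z_t)-f(Z_0)\le\sum_{\rm death}\big(f(v)-f(Z_{r-})\big)^+-\sum_{\rm birth}\big(f(Z_{r-})-f(v)\big)^+.\tag{3.4}$$

The first sum runs over rings at times $r\le t$ of death clocks $(Z_{r-},v)$. The second runs over rings of birth clocks $(u,v)$ with $u\in\xi_{r-}$. Birth clocks run twice as fast as death clocks, and we may combine half of the births from $Z$ with the deaths. The compensator of the right side of (3.4) therefore has density at most

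$$G=\sum_zJ(z)\big(f(Z+z)-f(Z)\big)-\sum_{u\in\xi}\sum_vJ(v-u)\big(f(Z)-f(v)\big)^+.\tag{3.5}$$

Both (3.4) and (3.5) remain valid if only the terms with $u=Z$ are kept.

### 3.3. *Kernels with a first moment.*

PROOF OF LEMMA 3.4 FOR $a>1$. Take $f(x)=|x|+b\mathbf 1_{\{x\ne0\}}$ and keep only the terms with $u=Z$. Suppose $Z\neq0$. Pairing $z$ with $-z$ bounds the first sum in (3.5) by

$$\sum_zJ(z)\min\{|z|,|z|^2/|Z|\}-bJ(Z).$$

The series is bounded and tends to zero as $|Z|\to\infty$. The second sum in (3.5) is at least a positive constant, because some unit step decreases $|Z|$ by at least $1/(2\sqrt d)$. So $b$ can be chosen such that $G\le-c_0<0$ whenever $Z\ne0$.

Let $\mathcal M_t$ be the martingale part of the right side of (3.4). A ring with displacement $z$ contributes at most $(1+b)|z|$. Treating $|z|\le K$ in $L^2$ and $|z|>K$ in $L^1$, we get

$$\mathbb E|\mathcal M_t|\le C_K\sqrt t+Ct\sum_{|z|>K}J(z)|z|.$$

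Thus $\mathbb E|\mathcal M_t|=o(t)$ uniformly. If $|Z_0|\le L$ and $\tau_0>t$, then $0\le L+b-c_0t+\mathcal M_t$. For $L\ge b$ and $t=\max\{1,3/c_0\}L$, this forces $\mathcal M_t\ge L$. Markov's inequality completes the proof. $\square$

### 3.4. *Kernels without a first moment.*

Throughout this subsection $a\le1$, so that $s\le d+1\le2d$.

**LEMMA 3.5.** *For every $n$ there are $K,R\ge1$ such that, for every admissible process and every lineage $X$,*

$$\mathbb E\int_0^K|\xi_t\cap B(X_t,R)|\,dt\ge nK.$$

PROOF. Put $r_j=7^j$ and $t_j=1/(4\psi(r_j))$ for $j\ge1$. The $t_j$ are nondecreasing, and $t_j\ge c\,r_j^a/j$ because $a\le1$.

Fix $t\ge t_j$. Let $S$ be the first time after $t-t_j$ at which a birth clock $(X_{S-},v)$ with $3r_j\le|v-X_{S-}|\le4r_j$ rings. These clocks have total rate at least $cr_j^{-a}$, so $\mathbb P(S\le t)\ge c/j$.

Given $\mathcal F_S$, (3.2) shows that, with probability at least $1/2$, neither $X$ nor the lineage started at $v$ moves by more than $r_j$ during $[S,S+t_j]$. So with probability at least $c/j$, there is a site of $\xi_t$ whose distance from $X_t$ lies in $[r_j,6r_j]$.

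These intervals are disjoint. Therefore

$$\mathbb E|\xi_t\cap B(X_t,6r_k)|\ge c\sum_{j\le k}\frac1j,\qquad t\ge t_k.$$

Take $k$ large, $R=6r_k$ and $K=\max\{1,2t_k\}$. $\square$

**LEMMA 3.6.** *Let $\beta=2a/3$ and $\kappa=\beta/(2s)$. Every admissible process with $x\in\xi_0$ satisfies $\mathbb P(\tau_0>t)\le C|x|^\beta t^{-\kappa}$ for all $t>0$.*

PROOF. Let $D_t=|Z_t|$ and $f(x)=|x|^\beta$, and suppose $D_t\ge1$. In the first sum in (3.5), use symmetry and Taylor's formula for $|z|\le D_t/2$, and use $f(Z+z)-f(Z)\le|z|^\beta$ for the remaining $z$. In the second sum, keep only $u\in B(0,4D_t)$ and $v\in B(0,D_t/2)$. This gives

$$G\le D_t^{\beta-a}\big(C_1-c_1|\xi_t\cap B(0,4D_t)|\big).\tag{3.6}$$

Take $K,R$ from Lemma 3.5 with $n=4C_1/c_1+3$.

*Step 1.* We claim that there is $R_0$ such that

$$\mathbb E D_K^\beta\le D^\beta\qquad\text{if }D_0=D\ge R_0.\tag{3.7}$$

Let $X$ be the lineage started at $Z_0$. By (3.3),

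$$\mathbb E\sup_{t\le K}\big(D_t^\beta-D_0^\beta\big)\le CK.\tag{3.8}$$

Let $\nu$ be the first time at which $D_t\le D/2$, and let $\pi=\mathbb P(\nu\le K)$. Applying (3.8) at time $\nu$ and at time $0$, respectively, gives

$$\mathbb E\big[D_K^\beta-D_{\nu\wedge K}^\beta\big]\le CK\pi,\qquad\mathbb E\big[D_{\nu\wedge K}^\beta-D^\beta\big]\le CK-(1-2^{-\beta})D^\beta\pi.\tag{3.9}$$

So (3.7) holds unless $\pi\le CKD^{-\beta}$, which we now assume.

Let $E$ be the event that $\nu>K$ and $\sup_{t\le K}|X_t-X_0|\le D/2$. By (3.2), $\mathbb P(E^c)\le1/|B(0,R)|$ for large $D$. If also $D\ge2R$, then on $E$ we have $D/2<D_t\le3D/2$ and $B(X_t,R)\subset B(0,4D_t)$ for all $t\le K$. Integrating (3.6) up to time $\nu\wedge K$ and using Lemma 3.5, we obtain

$$\mathbb E\big[D_{\nu\wedge K}^\beta-D^\beta\big]\le KD^{\beta-a}\Big(2C_1-\frac{c_1}2(n-1)\Big)=-c_1KD^{-a/3}.$$

The first quantity in (3.9) is at most $CK^2D^{-2a/3}$. Adding the two bounds proves (3.7).

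*Step 2.* If $0<D_0\le L$, then

$$\mathbb P(\tau_0\le1)\ge cL^{-s}.\tag{3.10}$$

Indeed, it suffices that during $[0,1]$ the birth clock $(Z_0,0)$ rings and no death clock out of $Z_0$ does.

For a large constant $b$, the sequence $(b+D_{iK}^\beta)\mathbf 1_{\{\tau_0>iK\}}$, $i\ge0$, is a supermartingale. This follows from (3.7) when $D_{iK}\ge R_0$, and from (3.8) and (3.10) otherwise. The maximal inequality and (3.10) now yield

$$\mathbb P(\tau_0>t)\le(b+|x|^\beta)L^{-\beta}+(1-cL^{-s})^{\lfloor t/K\rfloor}.$$

For $x\ne0$ and $t\ge1$, choose $L=t^{1/(2s)}$. The other cases are trivial. $\square$

Let $\ell_y(t)$ be the amount of time in $[0,t]$ during which $y$ is occupied. Lemma 3.6 implies that, if $y\in\xi_0$,

$$\mathbb P\big(\ell_y(H)<w\big)\le CwH^{-\kappa},\qquad H\ge1,\ w>0.\tag{3.11}$$

To see this, let $S$ be the time at which $\ell_y$ reaches $w$. On average, at most $wJ(z)$ vacancies of $y$ are started before $S$ by the death clock $(y,y+z)$. Each of them, truncated at $H$, has conditional mean length at most $C|z|^\beta H^{1-\kappa}$. Thus $\mathbb E[S\wedge H]\le CwH^{1-\kappa}$, and (3.11) follows from Markov's inequality.

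The next argument adapts the binary decomposition of [1] to occupation times.

PROOF OF LEMMA 3.4 FOR $a\le1$. For $r\ge2$ put $w=r^{s+1}$ and $H=r^{(s+2)/\kappa}$. We claim that, for all $L\ge1$ and $t\geq0$,

$$\phi(rL,2t+H)\le3\phi(L,t)+C/r.\tag{3.12}$$

Let $x\in\xi_0$ with $|x|\le rL$. By (3.11), each $u\in B(x,L)$ satisfies $\ell_u(t+H)\ge w$ except with probability $\phi(L,t)+C/r$. Hence, except with probability $2\phi(L,t)+C/r$, this holds for at least half of these sites, and then

$$\sum_{u\in B(x,L)}\ell_u(t+H)\ge cwL^d.\tag{3.13}$$

Let $S$ be the first time at which $\xi$ meets $B(0,L)$. Up to and including time $S$, there is at most one birth from $B(x,L)$ into $B(0,L)$. Before $S$, each occupied site of $B(x,L)$ produces such births at rate at least $cL^d(rL)^{-s}$. Consequently

$$\mathbb E\sum_{u\in B(x,L)}\ell_u(S)\le Cr^sL^{s-d}.$$

The probability that both (3.13) and $S>t+H$ hold is therefore at most $Cr^sL^{s-2d}/w$. This is at most $C/r$, since $s\le2d$. Finally, after time $S$ the origin is reached within time $t$ except with probability $\phi(L,t)$. This proves (3.12).

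Lemma 3.6 gives $\phi(1,H)\le C/r$. Iterating (3.12), we get

$$\phi\big(r^k,(2^{k+1}-1)H\big)\le C3^k/r.$$

Fix $k$ with $k\theta>(s+2)/\kappa$ and put $r=L^{1/k}$. Then $\phi(L,L^\theta)\to0$. $\square$

### 3.5. *Proofs of Theorem 3.2 and Corollary 3.3.*

PROOF OF THEOREM 3.2. We may take $y=0$. Choose $1<p<p'<a/\theta$ with $p\le2$. Let $g(x)=(R_1+|x|)^\theta$, where $R_1\ge1$ is fixed below. For $H<\infty$, let $M_H$ be the supremum of $\|\tau_0\wedge H\|_{L^p}/g(x)$ over all $x$ and all admissible processes with $x\in\xi_0$. Clearly $M_H\le H$.

Let $X$ be the lineage started at $x$, and put $t=C_0g(x)$. Restarting at time $t$ and using Hölder's inequality,

$$\|\tau_0\wedge H\|_{L^p}\le t+M_H\big\|g(X_t)\mathbf 1_{\{\tau_0>t\}}\big\|_{L^p}\le t+M_H\|g(X_t)\|_{L^{p'}}\,\mathbb P(\tau_0>t)^{1/p-1/p'}.$$

By (3.3), $\|g(X_t)\|_{L^{p'}}\le Cg(x)$ with $C$ independent of $R_1$. By Lemma 3.4 with $L=R_1+|x|$, the last factor is uniformly small when $R_1$ is large. We can thus fix $R_1$ so that $M_H\le C_0+M_H/2$ for all $H$. Letting $H\to\infty$ gives (3.1). $\square$

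PROOF OF COROLLARY 3.3. The first term bounds $\mathbb P(\tau_y>t-K)$.

Suppose that $\tau_y\le t-K$ and that $y$ is vacant throughout $[t-K,t]$. Then a death clock $(y,y+z)$ vacated $y$ at some time $r\le t-K$, and the vacancy lasted at least $t-r$. By (3.1), this has probability at most

$$C\sum_zJ(z)|z|^{p\theta}\int_0^{t-K}(t-r)^{-p}\,dr\le CK^{1-p}.$$

In the remaining case $y$ is occupied at some time in $[t-K,t]$. Apply (3.2) to the lineage started from $y$ at the first such time. $\square$

## 4. Proof of the main results.

### 4.1. *Reduction and duality.*

PROOF OF LEMMA 2.1. At a fixed time, $U_t^*$ and $U_t$ have the same law. So we may work with the Markov process $O_t=U_tOU_t^*$.

For $A\subset\Lambda$, let $\mathcal O_A$ be the span of the products $\prod_{u\in A}\sigma_u^{j_u}$, and let $w_A(O)$ be the squared norm of the projection of $O$ onto $\mathcal O_A$. The spaces $\mathcal O_A$ have dimension $Q^{|A|}$. They are inequivalent irreducible representations of the group of products of one-site unitaries, and this group preserves the law of either circuit. By Schur's lemma, the generator of $O_t$ maps $w_A$ to a linear combination $\sum_{A'}r(A',A)w_{A'}$. As $\sum_Aw_A$ is conserved, it suffices to find $r(A',A)$ for $A'\ne A$. We do so for the contribution of one pair $\{u,v\}$.

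A Haar gate acts irreducibly on the traceless operators of the pair. It therefore redistributes their weight over $\{u\},\{v\},\{u,v\}$ in the proportions $Q:Q:Q^2$. Multiplying by the rate $(Q+2)J(u-v)$ gives (2.1) with $h=1$.

For the Brownian circuit, take a unit vector $O\in\mathcal O_{A'}$. Then $r(A',A)$ equals $J(u-v)/(2q^2)$ times $\sum_{j,k}w_A([\sigma^j_u\sigma^k_v,O])$. The identity $\sum_j\sigma^jM\sigma^j=q^2\operatorname{tr}M-M$ for $q\times q$ matrices $M$ gives

$$\sum_j\|[\sigma^j_u,O]\|^2=2q^2\sum_{A\ni u}w_A(O)\qquad\text{for every operator }O.\tag{4.1}$$

If $u\in A'$ and $v\notin A'$, the commutator equals $[\sigma_u^j,O]\sigma_v^k$, which lies in $\mathcal O_{A'\cup\{v\}}$. By (4.1), the birth rate is $QJ(u-v)$, and there is no hopping. Commutation with a Hermitian operator is self-adjoint, so $Q^{|A'|}r(A',A)=Q^{|A|}r(A,A')$. This gives the remaining rates in (2.1), with $h=0$.

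Thus $\mathbb Ew_A(O_t)$ is the law at time $t$ of the chain (2.1) restricted to $\Lambda$. The law of $O_t$ is invariant under unitaries at $x$, so the expectation in (1.2) does not depend on $O'$. Average it over $O'=\sigma_x^j$ and use (4.1). The result is $\rho^{-1}\sum_{A\ni x}\mathbb Ew_A(O_t)$. The limit $\Lambda\uparrow\mathbb Z^d$ exists because the chain does not explode. $\square$

Put $\zeta=-1/Q$ and, for finite nonempty $A,A'$, let

$$F_t(A,A')=\mathbb E_A\,\zeta^{|\xi_t\cap A'|}.$$

Then $|F_t|\le1$, and

$$F_t(A,A')=F_t(A',A),\qquad1-F_t(A,\{x\})=\rho^{-1}\mathbb P_A(x\in\xi_t).\tag{4.2}$$

The second identity is immediate. The first is the self-duality of [11, 13]. To check it, apply the generator of one pair $\{u,v\}$ to $\zeta^{|A\cap A'|}$ in the variable $A$. We need the result to be symmetric in $A,A'\subset\{u,v\}$. It vanishes if either set is empty. By the symmetry between $u$ and $v$, the only remaining comparison is between $(\{u\},\{u,v\})$ and $(\{u,v\},\{u\})$. These give $Q(\zeta^2-\zeta)$ and $1-\zeta$, respectively, times $J(u-v)$, and the two are equal. This proves duality in finite boxes, and hence on $\mathbb Z^d$.

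### 4.2. *Hitting times.*

We realize the support process as an admissible process. Take the clocks of Section 3.1. For each ordered pair, take also an independent Poisson process $\Pi_{uv}$ of rate $(Q-2)J(v-u)$. The process evolves by three rules.

- When the birth clock $(u,v)$ rings and $u$ is occupied, add $v$.
- When the death clock $(u,v)$ rings and $u$ is occupied, remove $u$ and add $v$, provided that $h=1$ or $v$ is already occupied.
- When the occupation time $\ell_u(t)$ reaches a point of $\Pi_{uv}$, add $v$.

By lack of memory, this is the chain (2.1). Let $\mathcal F_t$ be generated by the birth and death clocks up to time $t$ together with the *whole* of $\Pi=(\Pi_{uv})$. The process is admissible for this filtration.

We will twice use the inequality of von Bahr and Esseen [15]. If $1\le p\le2$ and $d_k$ are martingale differences, then

$$\mathbb E\Big|\sum_{k\le n}d_k\Big|^p\le2\sum_{k\le n}\mathbb E|d_k|^p.\tag{4.3}$$

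**PROPOSITION 4.1.** *For the support process started from $\{0\}$, all $x\neq0$ and all $t>0$,*

$$\tfrac12\mathbb P\big(T(x)\le ct\big)\le\mathbb P(\tau_x\le t)\le\mathbb P\big(T(x)\le(Q+1)t\big),\tag{4.9a}$$

$$\mathbb P(\tau_x>t)\le\mathbb P\big(T(x)>ct\big)+Ct^{1-p}.\tag{4.9b}$$

PROOF. The set $\{v:T(v)\le t\}$ is the pure birth chain that adds $v$ at rate $\sum_uJ(v-u)$, where $u$ runs over the current set. The set of sites visited by $\xi$ grows at rates at most $Q+1$ times as large. The usual coupling gives the upper bound in (4.9a).

Let $\omega_{uv}$ be the first point of $\Pi_{uv}$, and let $T'$ be the passage time from $0$ to $x$ for these oriented weights. They define the same pure birth chain, run at speed $Q-2\ge1$. So $T'$ has the law of $T(x)/(Q-2)$. Condition on $\Pi$, and let $0=u_0,\dots,u_n=x$ be an optimal path.

Define the *leader* $\lambda_t$ to be the site $u_i$ of largest index with $\tau_{u_i}\le t$. While $u_i$ is the leader and $i<n$, we have $\ell_{u_i}(t)<\omega_{u_iu_{i+1}}$. Hence the leader is occupied for a total time of at most $T'$ before $\tau_x$.

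Let $S_1<\dots<S_N$ be the times $t\le\tau_x$ at which $\lambda_{t-}\in\xi_{t-}$ and a death clock $(\lambda_{t-},\lambda_{t-}+z)$ rings. Let $z_k$ be the corresponding displacements. Put

$$Y_k=\inf\{t\ge S_k:\lambda_t\in\xi_t\}-S_k,$$

with $S_k=\infty$ and $Y_k=0$ for $k>N$. A new leader is occupied at the moment it takes over, so

$$\tau_x\le T'+\sum_{k\le N}Y_k.$$

The compensator of the count $N$ is at most $\bar JT'$. On $\{T'\le t\}$ we therefore have

$$\mathbb P(N\ge1\mid\Pi)\le\bar Jt,\qquad\mathbb P\big(N>(\bar J+1)t\mid\Pi\big)\le\bar J/t.\tag{4.10}$$

If $Y_k>0$, then $\lambda_{S_k}+z_k$ is occupied at time $S_k$, and $Y_k$ is at most the time until the site $\lambda_{S_k}$ is reoccupied. By Theorem 3.2, $\mathbb E[Y_k^p\mid\mathcal F_{S_k}]\le C|z_k|^{p\theta}$.

Let $\mathcal G_0=\mathcal F_0$ and $\mathcal G_k=\mathcal F_{S_k+Y_k}$. Given $\mathcal G_{k-1}$, the probability that $k\le N$ and $z_k=z$ is at most $J(z)/\bar J$. It follows that $\mathbb E[Y_k^p\mid\mathcal G_{k-1}]\le C$. By (4.3),

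$$\mathbb P\Big(\sum_{k\le m}Y_k>C'm\,\Big|\,\Pi\Big)\le Cm^{1-p}$$

for some constant $C'$ and all $m\geq1$. Combining this with (4.10), we find $C_2$ such that

$$\mathbb P(\tau_x>C_2t\mid\Pi)\le Ct^{1-p}\qquad\text{on }\{T'\le t\},\quad t\ge1.$$

This proves (4.9b). It also proves the lower bound in (4.9a) when $t$ exceeds some constant $t_0$.

For $t\le t_0$, take $c\le1$ so small that $\bar Jct_0\le1/2$. By (4.10), on $\{T'\le ct\}$ we have $N=0$ with conditional probability at least $1/2$. In that case $\tau_x\le T'\le t$. $\square$

### 4.3. *Saturation.*

**PROPOSITION 4.2.** *As $t\to\infty$,*

$$\delta_0(t):=\sup\big\{|F_r(A,A')|:r\ge t,\ A\cap A'\ne\varnothing\big\}\longrightarrow0.$$

PROOF. Let $\xi$ and $\xi'$ be independent support processes started from $A$ and $A'$. By duality and the Markov property,

$$F_{2t+1}(A,A')=\mathbb E\,F_1(\xi_t,\xi_t').\tag{4.11}$$

Suppose that each of $m$ disjoint balls of radius $R$ contains a site $u_i$ of a set $A_1$ and a site $v_i$ of a set $A_2$. Start the process from $A_1$. Consider the event that, during $[0,1]$, no death clock out of $u_i$ or $v_i$ rings and, if $u_i\ne v_i$, the birth clock $(u_i,v_i)$ does ring. These $m$ events are independent. Each has probability at least some $c_R>0$, and each implies $v_i\in\xi_1$. Therefore

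$$|F_1(A_1,A_2)|\le\mathbb E_{A_1}Q^{-|\xi_1\cap A_2|}\le(1-c_R/2)^m.\tag{4.12}$$

Given $\varepsilon>0$, choose $K$ and then $R$ so that the last two terms in Corollary 3.3 sum to at most $\varepsilon$. Choose $m$ so that the right side of (4.12) is at most $\varepsilon$. Place $2m$ disjoint balls of radius $R$ at fixed positions relative to a site of $A\cap A'$.

For all large $t$, uniformly in $A$ and $A'$, each ball meets both $\xi_t$ and $\xi_t'$ except with probability $4\varepsilon$. So at least $m$ of the balls do, except with probability $8\varepsilon$. By (4.11) and (4.12), $|F_{2t+1}(A,A')|\le9\varepsilon$. $\square$

### 4.4. *Proofs of Theorems 1.1 and 1.2.*

PROOF OF THEOREM 1.1. The upper bound in (1.3) follows from Lemma 2.1 and (4.9a), since $\rho^{-1}\le2$.

If $x\in A$, then (4.2) gives

$$\mathbb P_A(x\in\xi_r)\ge\max\{e^{-\bar Jr},\,\rho(1-\delta_0(r))\}.$$

By Proposition 4.2, the right side is bounded below uniformly in $r$. The strong Markov property at $\tau_x$ and (4.9a) now give the lower bound in (1.3).

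In the same way, for $r\le t$,

$$|\mathcal C(x,t)-1|=|F_t(\{0\},\{x\})|\le\mathbb P(\tau_x>r)+\delta_0(t-r).\tag{4.13}$$

Take $r=t/2$ and use (4.9b) to obtain (1.4). $\square$

PROOF OF THEOREM 1.2. For the kernel $\|x\|_1^{-s}$, Chatterjee and Dey [3, Section 1.6] prove that the following hold with probability tending to one as $|x|\to\infty$:

- $c\le\log T(x)/\sqrt{\log|x|}\le C$, if $s=2d$;
- $|\log T(x)/\log|x|-(s-2d)|\le\varepsilon$, for any fixed $\varepsilon>0$, if $2d<s<2d+1$;
- $c|x|\le T(x)\le C|x|$, if $s>2d+1$.

Passage times are monotone in the kernel and scale inversely with it. So these statements hold under (1.1), and the second extends to $s=2d+1$. Parts 2 and 3 now follow from Theorem 1.1. Part 1 follows from Theorem 1.1 and Lemmas A.1 and A.2.

For part 4, let $s>2d+1$, so that $\theta=1$, and put

$$m(x)=\sup_{A\ni0}\mathbb E_A\tau_x.$$

This function is even. It is subadditive by the strong Markov property, and $m(x)\le C|x|$ by Theorem 3.2. Hence $\mu(x)=\lim_nm(nx)/n$ exists and extends to a seminorm on $\mathbb R^d$, with

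$$\mu(x)\le m(x)\le\mu(x)+o(|x|).$$

By (4.9a) and the third statement above, $\mu$ is a norm.

We first show that

$$\sup_{A\ni0}\mathbb E_A\big(\tau_x-\mu(x)\big)^+=o(|x|).\tag{4.14}$$

Fix $\eta>0$ and a large $K$. Let $n=\lfloor|x|/K\rfloor$, and let $x_i$ be a lattice point nearest to $ix/n$. For $K$ large enough,

$$\sum_{i=1}^nm(x_i-x_{i-1})\le\mu(x)+\eta|x|.$$

Wait for $x_1,\dots,x_n$ to be occupied in turn. The $i$th waiting time has conditional mean at most $m(x_i-x_{i-1})$. By Theorem 3.2, its conditional $p$th moment is at most $CK^p$. So (4.3) bounds the left side of (4.14) by $\eta|x|+CKn^{1/p}$, which proves (4.14). By (4.13) with $r=(1+\varepsilon/2)\mu(x)$, we may take $t_+(x)=(1+\varepsilon)\mu(x)$.

Now let $t=(1-\varepsilon)\mu(x)$. By reflection symmetry,

$$\pi:=\mathbb P_{\{0\}}(\tau_x\le t)=\mathbb P_{\{x\}}(\tau_0\le t).$$

Choose $t_1$ with $\delta_0(t_1)\le1/2$. For every $A\ni0$, duality gives

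$$\mathbb P_A(\tau_x\le t+t_1)\ge\mathbb P_A(x\in\xi_{t+t_1})=\rho\,\mathbb E_{\{x\}}\big[1-\zeta^{|\xi_{t+t_1}\cap A|}\big]\ge\rho\pi/2.$$

In the last step we used that the integrand is nonnegative, and applied Proposition 4.2 at time $\tau_0$. Together with (4.14), this shows that for large $|x|$,

$$\mu(x)\le m(x)\le\mu(x)+o(|x|)-\big(\varepsilon\mu(x)-t_1\big)\rho\pi/2.$$

Hence $\pi\to0$. Since $\mathcal C(x,r)\le\pi/\rho$ for all $r\le t$, we may take $t_-(x)=(1-\varepsilon)\mu(x)$. $\square$

## APPENDIX

Let $d<s<2d$. In this range [3] gives $T(x)=(\log|x|)^{\Delta+o(1)}$. The two lemmas below remove the $o(1)$. The arguments are first-passage versions of those of Biskup [1] and Trapman [14] for long-range percolation; see also [2].

**LEMMA A.1.** *$\mathbb P\big(T(x)>C(\log|x|)^\Delta\big)\to0$ as $|x|\to\infty$.*

PROOF. Let $\gamma=s/(2d)$. Divide a cube of side $2^k$ into cubes of side $2^{k'}$, where $k'=\lfloor\gamma k\rfloor$. The smallest weight of an edge between two given subcubes is exponential with rate at least $c2^{2dk'-sk}\ge c'$. This edge and its weight are independent of the edges inside the subcubes.

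To join two sites, use this edge if they lie in different subcubes, and repeat the procedure inside the one or two subcubes involved. It ends after $n$ rounds, where $2^n\le2k^\Delta$. By induction, the passage time is stochastically dominated by a sum of $2^n-1$ independent exponential variables of rate $c'$. Take $k\le C\log|x|$ and apply the law of large numbers. $\square$

**LEMMA A.2.** *$\mathbb P\big(T(x)\le c(\log|x|)^\Delta\big)\to0$ as $|x|\to\infty$.*

PROOF. Draw arrows from $u$ to $v$ at the times of independent Poisson processes of rate $J(v-u)$. The set $\{x:T(x)\le t\}$ has the same law as the set of sites reached from $0$ by time-ordered chains of arrows in $[0,t]$. Let $V(t)$ be its mean size, and put

$$\Gamma(t)=\max_{0\le r\le t}V(r)V(t-r).$$

The mean number of chains with $k$ arrows is $(\bar Jt)^k/k!$. So $V$ is continuous and $V(t)\le e^{\bar Jt}$. Moreover, for $n=\lceil(e\bar J+1)t\rceil$, the mean number of chains with more than $n$ arrows is at most $e^{-t}$.

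Any other chain that ends outside $B(0,nR)$ contains an arrow longer than $R$. The arrows before and after the time of that arrow are independent. Thus, for $R\ge1$,

$$\sum_{|x|>nR}\mathbb P\big(T(x)\le t\big)\le e^{-t}+CtR^{-a}\,\Gamma(t).\tag{A.1}$$

Taking $R=\Gamma(t)^{1/s}$ gives

$$V(t)\le Ct^d\,\Gamma(t)^{d/s},\qquad t\ge1.\tag{A.2}$$

Let $\eta=1/\Delta$, so that $(d/s)2^{1-\eta}=1$. Choose $b$ with $b(2d/s-1)>d$, and choose $\varepsilon>0$ with $\lambda:=(d/s)(1+\varepsilon^\eta)<1$. Put $v(t)=\log V(t)+b\log(1+t)$.

For a given $t_1$, let $K$ be the maximum of $v(t)/t^\eta$ over $(0,t_1]$, attained at $t$. We bound $K$ independently of $t_1$. This is immediate if $t$ is below a large constant. Otherwise, let $r$ attain the maximum in $\Gamma(t)$.

If $\varepsilon t\le r\le(1-\varepsilon)t$, then (A.2) and the choice of $b$ give

$$v(t)\le\frac ds\big(v(r)+v(t-r)\big)-1\le Kt^\eta-1,$$

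which contradicts the choice of $t$. For all other $r$, (A.2) gives

$$Kt^\eta=v(t)\le\lambda Kt^\eta+C\log(1+t),$$

which bounds $K$.

Hence $\Gamma(t)\le e^{Ct^\eta}$. Apply (A.1) with $t=c(\log|x|)^\Delta$ and $R=|x|/(2n)$, where $c$ is small. $\square$
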